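# A short proof of the local law for random lifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Xu proved a local law for random lifts of a fixed graph, valid down to scale $(\log N)^C/N$ in the bulk, at edges and at cusps. We give a short proof of their theorem at full strength. The probabilistic step uses symmetrization with a ghost sample of edges, one row of the resolvent identity, and Hoeffding's inequality. We also prove the stability estimate that the argument needs. Apart from textbook tools, the only outside input is that the Green functions of a universal cover are algebraic.

## 1. The theorem

### Setting

Let $H$ be a fixed finite connected simple graph with minimum degree at least $3$ and maximum degree $d$. An $N$-lift $\mathcal G$ replaces each vertex of $H$ by a fibre of $N$ vertices, and each edge by a perfect matching between the two fibres. The *type* of a vertex or oriented edge of $\mathcal G$ is its image in $H$. Quantities indexed by $H$ are evaluated on $\mathcal G$ through types.

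Let $A$ be the adjacency matrix of $\mathcal G$. For $z=E+\mathrm i\eta$ with $\eta>0$, put $G=(A-z)^{-1}$. Let $Q_i$ be the average of $G_{xx}$ over the fibre of $i$.

Fix $\mathfrak c\in(0,1)$, and put $\mathfrak R=(\mathfrak c/4)\log_{d-1}N$ and $r=\mathfrak R/50$. Let $\bar\Omega$ be the set of lifts in which every $\mathfrak R$-ball contains at most one cycle, and at most $N^{\mathfrak c}$ vertices have a cycle in their $\mathfrak R$-ball.

Throughout, *walk* means non-backtracking walk. Write $e\to f$ if the oriented edge $f$ can follow $e$ in a walk. The matrix $B_{ef}=\mathbf 1_{e\to f}$ of $H$ is irreducible. For a vector $q$ indexed by the oriented edges of $H$, define
$$
R_e(q,z)=-\frac1{q_e}-z-(Bq)_e,\qquad q_i=-\Big(z+\sum_{j\sim i}q_{ij}\Big)^{-1}.\tag{1}
$$

Let $m_e(z)$ be the root Green function of the branch of the universal cover entered through an edge of type $e$. By Schur's formula, $R(m,z)=0$, and the $m_i$ are the diagonal Green functions of the cover. All these functions are Stieltjes transforms of probability measures. The measures are symmetric because trees are bipartite.

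Each $m_e$ is an algebraic function [ABS, Theorem 6.6]. By Puiseux expansion, $m$ extends continuously to $\mathbb R\setminus\mathcal A$, where $\mathcal A$ is the finite set of *singular energies* at which some $m_e$ blows up. For the same reason, the *bulk* $\{E\notin\mathcal A:\operatorname{Im}m(E)\ne0\}$ is a finite union of open intervals. An endpoint outside $\mathcal A$ is an *edge* if it bounds one of these intervals, and a *cusp* if it bounds two.

There is always an edge, namely the top of the union of the spectra of the branches. Indeed, to its right all $m_e$ are negative, so $R(m,z)=0$ gives $|m_e|<z$ and there is no blow-up.

### Statement

Fix a compact set $I\subset\mathbb R\setminus\mathcal A$. Fix any $\beta\in(0,1)$ such that
$$
N^{\mathfrak c-1}\le\beta^{2r},\qquad |m_{e_1}\cdots m_{e_n}|\le C\beta^n\quad\text{for all walks and all }z\text{ with }E\in I.\tag{2}
$$
By Lemma 1 below, every $\beta$ close enough to $1$ qualifies.

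Let $\tau$ be the edge or cusp nearest to $E$. Put $k=2$ if it is an edge and $k=3$ if it is a cusp. Set
$$
\ell=\log N,\qquad \kappa=\min(1,|z-\tau|),\qquad \rho=\max_i\operatorname{Im}m_i,\qquad \nu=(N\eta)^{-k/(2k-1)},
$$
$$
\varepsilon=\ell^{36}\left(\beta^r+\sqrt{\frac{\rho}{N\eta}}+\frac1{N\eta\,(\kappa+\nu)^{1-1/k}}\right),\qquad \varepsilon_*=\frac{\varepsilon}{(\varepsilon+\kappa)^{1-1/k}}.
$$

For vertices $x,y$, let $\mathcal K$ be the radius-$r$ neighbourhood of $\{x,y\}$. Let $G^{\rm ext}_{xy}$ be the $(x,y)$ entry of $(A_{\mathcal K}-z-M)^{-1}$. Here $M$ is diagonal, and $M_{uu}$ is the sum of $m_e$ over the edges $e$ leaving $u$ that are missing from $\mathcal K$. Equivalently, $G^{\rm ext}$ is the Green function of $\mathcal K$ with branches of the cover attached along the missing edges.

**Theorem.** *Let $\mathcal G$ be uniform on $\bar\Omega$ and let $N$ be large. With probability at least $1-e^{-c(\log N)^{3/2}}$, for all $E\in I$ and $\eta\ge(\log N)^{84}/N$,*
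$$
\max_{x,y}|G_{xy}-G^{\rm ext}_{xy}|\le C\varepsilon_*,\qquad \max_i|Q_i-m_i|\le C\varepsilon_*.
$$

Constants, including those in $O(\cdot)$, $\lesssim$ and $\asymp$, depend only on $H,\mathfrak c,I,\beta$.

### Previous work

For random regular graphs of fixed degree, the local law is due to Bauerschmidt, Huang and Yau [BHY] for large degree, and to Huang and Yau [HY] for every degree at least $3$. Recent work on universality [HY2, HHW] takes that law as an input.

For lifts of a general base graph, the result is due to Huang and Xu [HX, Theorem 4.2], and theirs is the only proof I know. It relies on the stability theory of Huang, Su and Xu [HSX].

The theorem above contains theirs. They take $I=\{E\in[-d,d]:\operatorname{dist}(E,\mathcal A)\ge\delta\}$ with $\delta$ small, and their $\beta$ satisfies (2). Their prefactor is $(\log N)^{6\mathfrak a}$ with $\mathfrak a>6$, and their scale is $(\log N)^{\mathfrak b}/N$ with $\mathfrak b\ge16\mathfrak a$. Their error includes all edges and cusps rather than only the nearest one. Their failure probability is $O(N^{-\mathfrak q})$ for each fixed $\mathfrak q$.

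### What is new

The contribution is the proof. The argument of [HX] resamples the boundary of a neighbourhood twice and shows that the Green function estimates survive. It follows them through removing the neighbourhood, switching edges, and gluing the neighbourhood back. This takes three Woodbury expansions, a decomposition into cells, and a relaxed class of graphs.

We never prove that an estimate survives switching. Using the ghost-sample device of Vapnik and Chervonenkis [VC], we count the bad graphs within each cube of switchings. We compare only bad graphs with each other, and these satisfy the a priori estimates by definition. If all bad graphs in a cube agree in some coordinate, that coordinate halves the bound on their number. Every other coordinate is handled by one row of the resolvent identity.

Several ideas are kept from earlier work. Boundary switching, empirical weights and continuation in $\eta$ come from [BHY, HY]. From [HX] we take the weights (7), the quantity $\Theta$ below, neighbourhoods cut off by path weight, and the bipartite balance identity. Lemma 5 is a form of the stability theorem of [HSX], which builds on [AEK]. Our proof of it uses their Markov normalization and branch selection, together with compactness.

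## 2. Walk sums

Let $\mathbf D=I+\mathrm i[0,2d]$. Operations on vectors are componentwise, and $\|\cdot\|$ is the maximum norm over oriented edges of $H$. From (1),
$$
\frac1{m_i}=\frac1{m_{ji}}-m_{ij},\qquad m_im_{ij}=\frac{m_{ij}m_{ji}}{1-m_{ij}m_{ji}}=m_jm_{ji},\qquad \operatorname{Im}m=|m|^2(\eta+B\operatorname{Im}m).\tag{3}
$$

**Lemma 1.** *On $\mathbf D$ we have $|m_e|\asymp|m_i|\asymp1$ and $\operatorname{Im}m_e\asymp\operatorname{Im}m_f\lesssim\rho$. The products $|m_{e_1}\cdots m_{e_n}|$ along walks decay exponentially in $n$, uniformly for $E\in I$. For each $n$, the sum of their squares over the walks in $H$ is $O(1)$.*

*Proof.* For $\eta\ge2d$ the claims about products follow from $|m_e|\le1/\eta$. By continuity we may therefore assume $0<\eta\le 2d$.

The $m_e$ are bounded by compactness, so (1) gives $|m_e|,|m_i|\gtrsim1$ and $\operatorname{Im}m_e\lesssim\rho$. By (3) and irreducibility, all the $\operatorname{Im}m_e$ are comparable.

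The matrix $\Pi_{ef}=|m_e|^2B_{ef}\operatorname{Im}m_f/\operatorname{Im}m_e$ has row sums at most $1$. Each row has at least two nonzero entries, and these are at least $c$. So every entry is at most $1-c$. Both claims about products now follow from
$$
|m_{e_1}\cdots m_{e_n}|^2\asymp\Pi_{e_1e_2}\cdots\Pi_{e_{n-1}e_n}.
$$

Finally, by (3) all the $|m_i|$ are comparable to their maximum $K$, and $|m_{ij}m_{ji}|\ge1-C/K$ on every edge. Multiply along a long walk and its reversal. Exponential decay then forces $K\lesssim1$. ∎

For $E\in I$ and $N\eta\ge\ell^{84}$ we have
$$
\varepsilon\lesssim\ell^{-6},\qquad \varepsilon\lesssim\varepsilon_*\lesssim\ell^{-2},\qquad \frac{\rho+\varepsilon_*}{N\eta}\lesssim\ell^{-36}\varepsilon^2.\tag{4}
$$
To see this, let $\omega$ be the third term in the bracket defining $\varepsilon$. Then $\omega\le\nu\le(N\eta)^{-1/2}$, which gives the first two bounds. Also $\omega\asymp\nu$ when $\kappa\le\nu$. Hence $\varepsilon+\kappa\gtrsim\nu+\kappa$ always, and $\varepsilon_*/(N\eta)\lesssim\varepsilon\omega$, which gives the third.

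Both $\omega$ and $\rho/\eta$ are nonincreasing in $\eta$, so $\varepsilon$ is too.

Call $q$ *admissible* at $z$ if $\|q-m\|\le1/\ell$ and $q_iq_{ij}=q_jq_{ji}$ for all $i\sim j$. By (3), $m$ is admissible. Put $L=\lfloor r\rfloor$. For a walk $\gamma=(e_1,\dots,e_n)$ starting at $x$, with $n\ge0$, define
$$
w(\gamma)=q_x\prod_{t=1}^n(-q_{e_t}),\qquad P^q_{xy}=\sum_{\gamma:\,x\to y,\ |\gamma|\le L}w(\gamma).
$$
For admissible $q$, weights are invariant under reversal, so $P^q$ is symmetric.

**Lemma 2.** *Let $\mathcal G\in\bar\Omega$ and $z\in\mathbf D$, and let $q$ be admissible. The entries of $P^q$ are $O(1)$, and $O(1)$-Lipschitz in $(q,z)$. Moreover,*
$$
\sum_u|P^q_{uy}|^2\lesssim\ell^2,\qquad ((A-z)P^q)_{uy}=\delta_{uy}+O(\|R(q,z)\|+\beta^r),\tag{5}
$$
$$
|\operatorname{Im}P^m_{xx}|\lesssim\rho,\qquad G^{\rm ext}_{xy}=P^m_{xy}+O(\beta^r).\tag{6}
$$
*For $q=m$, the second estimates in (5) and (6) also hold when $\eta\ge2d$.*

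*Proof.* In a connected graph with at most one cycle, at most two walks of a given length join two given vertices, one for each direction around the cycle.

For $n\le L+1$, replacing $m$ by $q$ changes a weight by a bounded factor. So $|w(\gamma)|\lesssim\beta^n$, and the squared weights of the length-$n$ walks from a vertex sum to $O(1)$. The derivatives of $w(\gamma)$ are $O((n+1)\beta^n)$. For $q=m$, its imaginary part is $O((n+1)\beta^n\rho)$. Summing over $n$ gives boundedness, the Lipschitz bound, and the first estimates in (5) and (6).

Next expand $((A-z)P^q)_{uy}$ in walks from $y$. A walk to a neighbour of $u$ is obtained from a walk $\gamma$ to $u$ by removing or adding one step. If $\gamma$ has last edge $e$, the terms belonging to $\gamma$ sum to
$$
w(\gamma)\Big(-\frac1{q_e}-z-\sum_{f:\,e\to f}q_f\Big)=w(\gamma)R_e(q,z).
$$
The walk of length zero contributes $\delta_{uy}$, by (1). Truncation affects $O(1)$ terms, each a weight of a walk of length $L$ or $L+1$. This proves (5).

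For $q=m$, the same computation shows that the untruncated sum over walks in $\mathcal K$ inverts $A_{\mathcal K}-z-M$. Each component of $\mathcal K$ lies in an $\mathfrak R$-ball. So this sum converges, and its $(x,y)$ entry is $P^m_{xy}+O(\beta^r)$. For $q=m$, the last two arguments use only (2) and $|m_i|\lesssim1$, so they also apply when $\eta\ge2d$. ∎

Let $p_{ij}=p_{ji}$ be the average of $G_{uv}$ over edges $uv$ of type $(i,j)$. Define the empirical weights $Q=(Q_{ij})$ by
$$
Q_{ij}=-p_{ij}/Q_i.\tag{7}
$$
Averaging the diagonal of $(A-z)G=1$ gives $1+zQ_i=\sum_jp_{ij}$. So the $Q_i$ are exactly the vertex quantities that (1) attaches to $Q$. Also $Q_iQ_{ij}=Q_jQ_{ji}$, so $Q$ is admissible whenever $\|Q-m\|\le1/\ell$. Finally,
$$
R_{ij}(Q,z)=-\frac1{Q_{ij}}+\frac1{Q_j}+Q_{ji}=\frac{Q_iQ_j+p_{ij}-p_{ij}^2}{p_{ij}Q_j}.\tag{8}
$$

## 3. The error halves with high probability

Fix a constant $C_*$. Let $\Omega(z)$ be the set of $\mathcal G\in\bar\Omega$ such that
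$$
\|Q-m\|\le C_*\varepsilon_*\qquad\text{and}\qquad \Gamma:=\|R(Q,z)\|+\max_{x,y}|G_{xy}-P^Q_{xy}|\le\varepsilon.
$$
From now on, $\mathbb P$ is the uniform measure on all lifts.

**Proposition 3.** *For $z\in\mathbf D$ with $N\eta\ge\ell^{84}$,*
$$
\mathbb P\big(\Omega(z)\cap\{\Gamma>\varepsilon/2\}\big)\le e^{-c\ell^{3/2}}.
$$

### 3.1 Fixing the weights

Put $\xi=\ell^{-6}\varepsilon$. By (2) and (4), $\varepsilon^2+\beta^r\lesssim\xi$ and $N^{\mathfrak c-1}\le\varepsilon^2$.

Split $\Omega(z)$ into $N^{O(1)}$ pieces on each of which $Q$ varies by at most $1/N$. It suffices to treat one piece $\Omega_q$, where $q$ is a value that $Q$ takes on it. This $q$ is deterministic and admissible. Write $P=P^q$, $D=G-P$ and $R=R(q,z)$. On $\Omega_q$, Lemma 2 gives
$$
|G_{uv}|\lesssim1,\qquad |D_{uv}|\lesssim\varepsilon,\qquad \Gamma\le\|R\|+\max_{x,y}|D_{xy}|+O(1/N).
$$
It also gives $\operatorname{Im}G_{vv}\lesssim\rho+\varepsilon_*$. The Ward identity and (4) then yield
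$$
\frac1N\sum_u|G_{uv}|^2=\frac{\operatorname{Im}G_{vv}}{N\eta}\lesssim\ell^{-36}\varepsilon^2.\tag{9}
$$

For an oriented edge $uv$, define
$$
X_{uv}=\frac{G_{uv}+q_{uv}G_{uu}}{q_u},\qquad \Theta_{uv}=G_{uu}G_{vv}+G_{uv}-G_{uv}^2.
$$
If the $\mathfrak R$-ball of $u$ is a tree, then
$$
(G_{uu},G_{vv},G_{uv})=(q_u,\,q_v,\,-q_uq_{uv})+O(\varepsilon),\qquad X_{uv}=O(\varepsilon),\qquad\Theta_{uv}=O(\varepsilon).\tag{10}
$$
The last bound uses (8) and $\|R\|\le\varepsilon$. The remaining edges form a fraction $O(\varepsilon^2)$, and on them these quantities are $O(1)$.

So, over a uniform edge of type $e=(i,j)$, the three Green function entries in (10) have variance $O(\varepsilon^2)$. Write $\langle\cdot\rangle_e$ for the average over such edges. From (7) and (8),
$$
\langle X\rangle_e=O(1/N),\qquad \langle|X|^2\rangle_e\lesssim\varepsilon^2,\qquad \langle\Theta\rangle_e=-q_iq_jq_eR_e+O(\varepsilon^2).\tag{11}
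$$

### 3.2 Ghost edges

View a lift as a pairing of half-edges. Let $T$ be a fixed subgraph of some lift, with at most $\ell^6$ vertices. List the half-edges at vertices of $T$ that $T$ does not use as $h_1,\dots,h_\mu$, where $h_\alpha$ sits at the vertex $a_\alpha$. In a lift containing $T$, the half-edge $h_\alpha$ begins a *boundary edge* $a_\alpha b_\alpha$.

A *ghost sample* $\mathbf a'=(a'_1,\dots,a'_\mu)$ consists of independent vertices, with $a'_\alpha$ uniform in the fibre of $a_\alpha$. Let $h'_\alpha$ be the half-edge at $a'_\alpha$ of the same type as $h_\alpha$. It begins the *ghost edge* $a'_\alpha b'_\alpha$. Given the lift, the ghost edges are independent and uniform within their types. Write $X_\alpha$ and $\Theta_\alpha$ for the values of $X$ and $\Theta$ on the $\alpha$-th ghost edge.

Let $W$ consist of the vertices of $T$ and all the $a'_\alpha$. Call $(\mathcal G,\mathbf a')$ *clean* if $T\subset\mathcal G\in\Omega_q$ and the following two conditions hold.

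- **(C1)** The $a'_\alpha$ are distinct and lie outside $T$. The $\mathfrak R$-ball of each is a tree containing no other vertex of $W$.
- **(C2)** $|G_{uv}|\le C_0\ell^{-12}\varepsilon$ whenever $u$ is an endpoint of a ghost edge and $v$ is a vertex of $T$, one of the $b_\alpha$, or an endpoint of another ghost edge.

Fix $\mathcal G\in\Omega_q$ containing $T$. Condition (C1) fails with probability $O(\ell^{12}N^{\mathfrak c-1})$. In each of the $O(\ell^{12})$ pairs in (C2), $u$ is uniform in its fibre and independent of $v$. By (9) and Markov's inequality, for a large constant $C_0$ the pair $(\mathcal G,\mathbf a')$ is clean with probability at least $3/4$.

Suppose the $a'_\alpha$ are distinct and outside $T$. For $\sigma\in\{0,1\}^\mu$, let $\mathcal G^\sigma$ be the pairing obtained by interchanging $h_\alpha$ and $h'_\alpha$ whenever $\sigma_\alpha=1$. These transpositions are disjoint and fix the half-edges used by $T$. They therefore define an action of the group $(\mathbb Z/2)^\mu$ on the lifts containing $T$.

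Let $\mathcal B$ be a set of lifts containing $T$. Let $\mathcal W$ be a set of clean pairs such that each $\mathcal G\in\mathcal B$ has $(\mathcal G,\mathbf a')\in\mathcal W$ for at least half of all $\mathbf a'$. The action preserves the uniform measure, so averaging over $\sigma$ gives
$$
\mathbb P(\mathcal B\mid T\subset\mathcal G)\le2\,\mathbb P\big((\mathcal G,\mathbf a')\in\mathcal W\mid T\subset\mathcal G\big)\le2\max_{\mathcal G,\mathbf a'}\frac{|\Sigma|}{2^\mu},\tag{12}
$$
where $\Sigma=\{\sigma:(\mathcal G^\sigma,\mathbf a')\in\mathcal W\}$.

Call $\alpha$ *frozen* if $\sigma_\alpha$ is constant on $\Sigma$. If at least $\ell^{3/2}$ indices are frozen, then $|\Sigma|/2^\mu\le2^{-\ell^{3/2}}$. The next lemma handles the other indices.

### 3.3 Comparing two clean pairs

**Lemma 4.** *Let $\tilde{\mathcal G}=\mathcal G^\sigma$, and suppose that both $(\mathcal G,\mathbf a')$ and $(\tilde{\mathcal G},\mathbf a')$ are clean. Use tildes for quantities in $\tilde{\mathcal G}$. Let $ab$ and $a'b'$ be the $\alpha$-th boundary edge and ghost edge of $\mathcal G$.*

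1. *$P_{uv}=\tilde P_{uv}$ for all $u,v\in T$.*
2. *If $\sigma_\alpha=0$, then $X_\alpha=\tilde X_\alpha+O(\xi)$.*
3. *If $\sigma_\alpha=1$, then $\Theta_\alpha=O(\xi)$, and for all $v\in T$,*
$$
P_{bv}+q_{ab}P_{av}=O(\xi),\qquad D_{bv}+q_{ab}D_{av}=\tilde X_\alpha P_{av}+O(\xi).\tag{13}
$$

*Proof. Geometry.* Let $\sigma_\alpha=1$. Then $b\notin W$, since otherwise $a'$ would have a neighbour in $W$ in $\tilde{\mathcal G}$. Also $b'\notin W$, by (C1) for $\mathcal G$. So $\tilde{\mathcal G}$ arises by replacing $ab,a'b'$ with $ab',a'b$ for each such $\alpha$. Edges disjoint from $W$ do not change.

By (C1) for $\tilde{\mathcal G}$, every continuation of the step $a'\to b$ by at most $L$ steps avoids $W$. These continuations therefore exist in $\mathcal G$. A walk is determined by its start and its types, so they are exactly the continuations of $a\to b$ in $\mathcal G$.

It follows that a walk in $\mathcal G$ of length at most $L$ between vertices of $T$ does not use $ab$ in either direction. By (C1) it does not use $a'b'$ either. The same holds with the two graphs exchanged, which proves part 1.

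It also follows that a walk of length at most $L$ from $v\in T$ can enter $b$ only from $a$, and cannot enter $a$ from $b$. So $P_{vb}=-q_{ab}P_{va}+O(\beta^r)$, which is the first estimate in (13).

*Resolvents.* The matrix $\tilde A-A$ is the sum, over the switched indices, of $(\delta_{a'}-\delta_a)(\delta_b-\delta_{b'})^{\mathsf T}$ and its transpose. Take row $a'=a'_\alpha$ of
$$
G-\tilde G=\tilde G(\tilde A-A)G.
$$
By (C2) for $\tilde{\mathcal G}$, the indices other than $\alpha$ contribute $O(\mu\ell^{-12}\varepsilon)=O(\xi)$ to each entry. This proves part 2.

If $\sigma_\alpha=1$, then (C2) also makes $\tilde G_{a'a}$ and $\tilde G_{a'b'}$ negligible. Hence, for every vertex $v$,
$$
G_{a'v}-\tilde G_{a'v}=\tilde G_{a'a'}(G_{bv}-G_{b'v})+\tilde G_{a'b}(G_{a'v}-G_{av})+O(\xi).\tag{14}
$$
By (10), $\tilde G_{a'a'}=q_a+O(\varepsilon)$, which is bounded away from zero.

For $v\in T$, (C2) reduces (14) to $\tilde G_{a'a'}G_{bv}=\tilde G_{a'b}G_{av}+O(\xi)$. Therefore
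$$
G_{bv}+q_{ab}G_{av}=\frac{q_a}{\tilde G_{a'a'}}\tilde X_\alpha G_{av}+O(\xi)=\tilde X_\alpha P_{av}+O(\xi),
$$
where we used $\tilde X_\alpha=O(\varepsilon)$ and $\varepsilon^2\lesssim\xi$. Subtracting the first estimate in (13) gives the second.

For $v=a'$ and $v=b'$, (C2) reduces (14) to
$$
(1-\tilde G_{a'b})G_{a'a'}=\tilde G_{a'a'}(1-G_{a'b'})+O(\xi),
$$
$$
(1-\tilde G_{a'b})G_{a'b'}=-\tilde G_{a'a'}G_{b'b'}+O(\xi).
$$
Multiply the first by $G_{a'b'}$, multiply the second by $G_{a'a'}$, and subtract. This gives $\tilde G_{a'a'}\Theta_\alpha=O(\xi)$. ∎

### 3.4 The residual

Suppose that $|R_e|>\ell^{-4}\varepsilon$ for some $e=(i,j)$. We show that the whole piece $\Omega_q$ is then negligible.

Let $\mathcal G\in\Omega_q$. By (11), $|\langle\Theta\rangle_e|\gtrsim\ell^{-4}\varepsilon$. By (10), a fraction at least $c\ell^{-4}$ of the edges of type $e$ must have $|\Theta|>\ell^{-5}\varepsilon$.

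Let $T$ consist of $\lfloor\ell^6\rfloor$ fixed vertices of type $i$ and no edges. Let $\mathcal W$ be the set of clean pairs with $|\Theta_\alpha|>\ell^{-5}\varepsilon$ for at least $\ell^{3/2}$ indices. The number of such indices of type $e$ is binomial with mean at least $c\ell^2$. So (12) applies with $\mathcal B=\Omega_q$.

Take any $\sigma\in\Sigma$. Since $\xi=o(\ell^{-5}\varepsilon)$, Lemma 4(3) shows that every index with $|\Theta_\alpha|>\ell^{-5}\varepsilon$ in $\mathcal G^\sigma$ is frozen. Hence $\mathbb P(\Omega_q)\le2\cdot2^{-\ell^{3/2}}$.

### 3.5 The entries

We may now assume $\|R\|\le\ell^{-4}\varepsilon$. By a union bound, it suffices to fix $x,y$ and bound the probability of $\Omega_q\cap\{|D_{xy}|>\varepsilon/4\}$.

**The neighbourhood.** Call a walk from $x$ *heavy* if its length is at most $L+1$ and $|w(\gamma)|\ge\ell^{-2}$. Heavy walks have length $O(\log\ell)$. By the bound on squared weights, there are $O(\ell^4)$ of each length. Let $T$ be their union, together with the vertices $x$ and $y$. It has at most $\ell^5$ vertices.

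Heaviness depends only on types, so every lift containing $T$ produces the same $T$. The events $\{T\subset\mathcal G\}$ therefore partition the set of lifts, and we condition on one of them.

A boundary edge lies on no heavy walk. A walk from $x$ to one of its endpoints either ends with that edge or can be extended by it. So such a walk of length $n\le L$ has weight $O(\min(\ell^{-2},\beta^n))$. Put $c_\alpha=P_{xa_\alpha}P_{a_\alpha y}$. Summing over $n$ and using (5), we get on $\Omega_q$
$$
|P_{xa_\alpha}|+|P_{xb_\alpha}|\lesssim\ell^{-2}\log\ell\lesssim\ell^{-7/4},\qquad \sum_\alpha|c_\alpha|^2\lesssim\ell^{-3/2}.\tag{15}
$$

**Green's formula.** Consider
$$
\sum_{u\in T}\Big[((A-z)P)_{ux}D_{uy}-P_{ux}((A-z)D)_{uy}\Big].
$$
By (5), the entries of $(A-z)D=1-(A-z)P$ are $O(\ell^{-4}\varepsilon)$. By (5) and Cauchy–Schwarz, $\sum_{u\in T}|P_{ux}|\lesssim\ell^{7/2}$. So the sum equals $D_{xy}+o(\varepsilon)$. On the other hand, the terms involving $z$ or an edge of $T$ cancel. Thus
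$$
D_{xy}=\sum_\alpha\big(P_{xb_\alpha}D_{a_\alpha y}-P_{xa_\alpha}D_{b_\alpha y}\big)+o(\varepsilon).\tag{16}
$$

**Symmetrization.** Let $\mathcal B$ be the set of $\mathcal G\in\Omega_q$ that contain $T$ and have $|D_{xy}|>\varepsilon/4$. For such a lift, the ghost sum $S=\sum_\alpha c_\alpha X_\alpha$ satisfies
$$
\mathbb E|S|^2\lesssim\ell^{-3/2}\varepsilon^2+(\mu/N)^2=o(\varepsilon^2),
$$
by (11) and (15). So (12) applies with $\mathcal W$ the set of clean pairs having $\mathcal G\in\mathcal B$ and $|S|\le\varepsilon/8$.

It remains to bound a nonempty $\Sigma$ whose set $F$ of frozen indices has $|F|<\ell^{3/2}$. By Lemma 4(1), each $c_\alpha$ is constant on $\Sigma$. By Lemma 4(2), for $\alpha\notin F$ there are numbers $t_\alpha(0),t_\alpha(1)=O(\varepsilon)$ such that
$$
X_\alpha(\mathcal G^\sigma)=t_\alpha(\sigma_\alpha)+O(\xi)\qquad\text{for all }\sigma\in\Sigma.
$$

Let $\sigma\in\Sigma$ and $\alpha\notin F$. Some element of $\Sigma$ differs from $\sigma$ at $\alpha$. Apply (13) to this pair, using its first estimate at $v=x$ and its second at $v=y$. The $\alpha$-th term of (16) for $\mathcal G^\sigma$ becomes $-c_\alpha t_\alpha(1-\sigma_\alpha)+O(\xi)$.

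By (15), the frozen indices contribute $O(\ell^{3/2}\ell^{-7/4}\varepsilon)$ to (16) and to $S$. Also $\mu\xi\lesssim\varepsilon/\ell$. Hence, in $\mathcal G^\sigma$,
$$
D_{xy}+S=\sum_{\alpha\notin F}(-1)^{\sigma_\alpha}c_\alpha\big(t_\alpha(0)-t_\alpha(1)\big)+o(\varepsilon).
$$
For $\sigma\in\Sigma$, the left side has modulus at least $\varepsilon/8$. For $\sigma$ uniform on $\{0,1\}^\mu$, the sum on the right has independent signs and fixed coefficients. The squared moduli of these coefficients total $O(\ell^{-3/2}\varepsilon^2)$, by (15). Hoeffding's inequality gives $|\Sigma|/2^\mu\le4e^{-c\ell^{3/2}}$. By (12), this proves Proposition 3. ∎

## 4. Stability of the equation $R=0$

This section is deterministic. It proves the estimate that [HX] imports from [HSX].

**Lemma 5.** *There is a constant $C_*$ with the following property. Let $z\in\mathbf D$ with $\eta>0$, and let $\epsilon>0$. Suppose that on the vertical segment from $z$ to $E+2d\mathrm i$, the function $q(\cdot)$ is continuous and admissible, with $\|R(q(\cdot),\cdot)\|\le\epsilon$. Then*
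$$
\|q(z)-m(z)\|\le C_*\,\epsilon\,(\epsilon+\kappa)^{1/k-1}.
$$

*Proof.* Write $\Delta=\|q-m(z)\|$ and $R=R(q,z)$. We claim that for admissible $q$:

- **(a)** $\Delta\lesssim(\|R\|+\kappa)^{1/k}$;
- **(b)** if $\Delta\le c\kappa^{1/k}$, then $\Delta\lesssim\|R\|\kappa^{1/k-1}$.

These imply the lemma. Let $C_1$ be a large constant. If $\kappa\le C_1\epsilon$ at $z$, use (a). Otherwise $\kappa>C_1\epsilon$ on the whole segment, and (b) shows that $\Delta$ never equals $c\kappa^{1/k}$ there. At the top, $\kappa=1$ and $\Delta\le1/\ell<c$. By continuity $\Delta<c\kappa^{1/k}$ throughout, so (b) applies at $z$.

By compactness, it suffices to prove (a) and (b) near each $z_0\in\mathbf D$. In the rest of the proof, $m$ without an argument means $m(z_0)$. The derivative of $R$ in $q$ at $m$ is $\operatorname{diag}(m^{-2})-B$. If it is invertible, Taylor's formula gives $\Delta\lesssim\|R\|$ near $z_0$, which implies both claims.

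**Step 1: where the derivative is singular.** Suppose $u=m^2Bu$ with $u\ne0$. Let $v$ be a limit point of $\operatorname{Im}m(z)/\|\operatorname{Im}m(z)\|$ as $z\to z_0$ in $\mathbf D$ with $\eta>0$. By Lemma 1 and (3), $v>0$ and $|m|^2Bv\le v$. The inequality is strict if $z_0$ is not real.

Normalize $\max_e|u_e|/v_e=1$. At a maximizing edge,
$$
v_e=|u_e|\le|m_e|^2(B|u|)_e\le|m_e|^2(Bv)_e\le v_e.
$$
So $z_0$ is real, all successors $f$ of $e$ are maximizing, and their $u_f$ share one phase. By irreducibility this holds for every $e$.

Degrees are at least $3$, so any two edges leaving a vertex are successors of a common edge. Hence $u_{ij}=\chi_iv_{ij}$ with $|\chi_i|=1$, and
$$
m_{ij}^2/|m_{ij}|^2=\chi_i/\chi_j.
$$
Thus $m_{ij}m_{ji}$ is real. By (3), so is $m_im_{ij}$, and therefore so is $z_0m_i=-1-\sum_jm_im_{ij}$. We conclude that either $z_0=0$, or $z_0\ne0$ and $m$ is real.

**Step 2: the case $z_0=0$.** The spectral measures are symmetric, so $m$ is purely imaginary and $v$ is proportional to $m$. Then $\chi_i=-\chi_j$ for $i\sim j$. So $H$ is bipartite, and the kernel is spanned by $(\chi_im_{ij})$, where $\chi=\pm1$ marks the two sides.

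For admissible $q$, (1) gives
$$
\sum_i\chi_i(1+zq_i)=-\sum_i\sum_{j\sim i}\chi_iq_iq_{ij}=0.
$$
So for $\eta>0$, the function $\Phi(q,z)=\sum_i\chi_iq_i$ takes the same value at $q$ and at $m(z)$. Its derivative at $(m,0)$ along the kernel vector is $\sum_im_i^2\sum_jm_{ij}=-\sum_im_i\ne0$. Thus $q\mapsto(R,\Phi)$ has injective derivative, and again $\Delta\lesssim\|R\|$.

**Step 3: the case $z_0\ne0$ with $m$ real.** The matrix $\Pi_{ef}=m_e^2B_{ef}v_f/v_e$ is stochastic and irreducible. Let $\pi(\cdot)$ denote the mean under its stationary law. Put $h=v/m$ and $q=m+v\theta$. Then
$$
\frac{m^2}{v}R(q,z)=\frac{\theta}{1+h\theta}-\Pi\theta-(z-z_0)\frac{m^2}{v}.\tag{17}
$$
The kernel of $1-\Pi$ consists of the constants, and $\pi(m^2/v)>0$. By the inverse function theorem, $R$ and $s=\pi(\theta)$ are holomorphic coordinates for $(q,z)$ near $(m,z_0)$. The coordinate change has real Taylor coefficients.

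On the curve $R=0$ we have $\theta=s\mathbf 1+s^2g+O(s^3)$ for a real vector $g$. Applying $\pi$ to (17) gives
$$
\pi(m^2/v)(z-z_0)=-\pi(h)s^2+\pi(h^2-2hg)s^3+O(s^4).\tag{18}
$$

We show that the cubic coefficient is negative when $\pi(h)=0$. In that case, the terms of order $s^2$ in (17) give $h=g-\Pi g$. By Jensen's inequality,
$$
\pi(h^2-2hg)=\pi\big((\Pi g)^2\big)-\pi(g^2)\le0.
$$
Suppose equality holds. Then $g$ is constant on the successors of each edge, so $g_{ij}=g_i$ depends only on $i$. Hence $h_{ij}=g_i-g_j=-h_{ji}$. Using $v=m^2Bv$ and (3),
$$
\sum_{l\sim i}v_{il}=v_{ij}+\frac{v_{ji}}{m_{ji}^2}=v_{ij}\Big(1-\frac1{m_{ij}m_{ji}}\Big)=-\frac{v_{ij}}{m_im_{ij}}.
$$
Solving for $v_{ij}$ and summing over $j$ gives $1=-\sum_jm_im_{ij}=1+z_0m_i$. This contradicts $z_0m_i\ne0$.

After an increasing real-analytic change of the coordinate $s$, equation (18) therefore becomes
$$
z-z_0=\pm s^2\qquad\text{or}\qquad z-z_0=-s^3.
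$$
The point $(m(z),z)$ has coordinates $(0,s_0)$, and $\operatorname{Im}s_0>0$ for $\eta>0$ because $\operatorname{Im}m(z)>0$. In the quadratic case, $s_0$ is real on exactly one side of $z_0$ on the real axis, so $z_0$ is an edge. In the cubic case, $\arg s_0\in[\pi/3,2\pi/3]$ on both sides, so $z_0$ is a cusp. In both cases the exponent is $k$, and $|s_0|^k=\kappa$ near $z_0$.

Now let $(q,z)$ have coordinates $(R,s)$. Then $z-z_0=\pm s^k+O(\|R\|)$, and the coordinate change is bi-Lipschitz. So
$$
|s^k-s_0^k|\lesssim\|R\|,\qquad \Delta\asymp\|R\|+|s-s_0|.
$$
This gives (a). If $\Delta\le c|s_0|$ with $c$ small, then $|s^k-s_0^k|\gtrsim|s-s_0||s_0|^{k-1}$, which gives (b). ∎

## 5. Proof of the theorem

**The conditioning.** Reveal an $\mathfrak R$-ball one edge at a time. There are $O(N^{\mathfrak c/4})$ steps, and each closes a cycle with conditional probability $O(N^{\mathfrak c/4-1})$. So the ball contains a cycle with probability $O(N^{\mathfrak c/2-1})$, and more than one with probability $O(N^{\mathfrak c-2})$. Markov's inequality and a union bound give $\mathbb P(\bar\Omega)\to1$. Conditioning on $\bar\Omega$ therefore costs at most a factor $2$.

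**Large $\eta$.** Let $\mathcal G\in\bar\Omega$ and $\eta\ge2d$. The Neumann series gives $\|G\|_{\infty\to\infty}\le1$. Since $G-P^m=G(1-(A-z)P^m)$, (5) gives
$$
\max_{x,y}|G_{xy}-P^m_{xy}|\lesssim\beta^r.\tag{19}
$$
At $\eta=2d$, averaging over vertices and edges gives $\|Q-m\|\lesssim\beta^r+N^{\mathfrak c-1}\lesssim\beta^r$. Hence $\Gamma\lesssim\beta^r=o(\varepsilon)$, and $\mathcal G\in\Omega(E+2d\mathrm i)$.

**Descent in $\eta$.** Take $C_*$ from Lemma 5. Choose a product grid of mesh $N^{-10}$ in $I\times[\ell^{84}/N,2d]$ that includes the top height. By Proposition 3 and a union bound, outside an event of probability $e^{-c\ell^{3/2}}$ the implication
$$
\mathcal G\in\Omega(z)\ \Longrightarrow\ \Gamma(z)\le\varepsilon(z)/2
$$
holds at every grid point. Fix a lift $\mathcal G\in\bar\Omega$ with this property.

Suppose $\mathcal G\in\Omega(z')$ for all grid points $z'$ vertically above a grid point $z$. Over one grid step, $G$ and $m$ change by at most $N^{-8}$. So $Q$, $R(Q,\cdot)$ and $P^Q$ change by $O(N^{-8})$. By (4), $Q$ is therefore admissible on the whole segment from $z$ to $E+2d\mathrm i$. Since $\varepsilon$ is nonincreasing in $\eta$, we also have $\Gamma\le\varepsilon(z)$ on that segment. Lemma 5 gives $\|Q-m\|\le C_*\varepsilon_*$ at $z$, so $\mathcal G\in\Omega(z)$.

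By induction, $\mathcal G\in\Omega(z)$ at every grid point. There, Lemma 2 gives
$$
|G_{xy}-G^{\rm ext}_{xy}|\le\Gamma+C\|Q-m\|+C\beta^r\lesssim\varepsilon_*.
$$
Both Green functions are $\eta^{-2}$-Lipschitz, and $\varepsilon_*$ changes by a bounded factor over a distance $O(N^{-10})$. So the bound extends off the grid. For $\eta\ge2d$ it follows from (19) and (6).

Finally, $G^{\rm ext}_{xx}=m_x$ for all but at most $N^{\mathfrak c}$ vertices, and it is $O(1)$ for the rest. Averaging over a fibre gives $|Q_i-m_i|\lesssim\varepsilon_*+N^{\mathfrak c-1}\lesssim\varepsilon_*$. ∎

### Consequences

The two corollaries stated in [HX] follow in the usual way, on the event of the theorem. Take $\eta=\ell^{84}/N$.

*Delocalization.* A unit eigenvector $\psi$ with eigenvalue $E\in I$ satisfies $|\psi(x)|^2\le\eta\operatorname{Im}G_{xx}(E+\mathrm i\eta)\lesssim\eta$. Hence
$$
\|\psi\|_\infty\lesssim(\log N)^{42}/\sqrt N.
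$$

*Bulk counting.* Let $J$ be an interval in a fixed compact subset of the bulk, with $|J|\ge\ell^{85}/N$. Choose $I$ to contain a neighbourhood of that subset. Uniformly on $I$,
$$
\operatorname{Im}\operatorname{tr}G(E+\mathrm i\eta)=N\sum_i\operatorname{Im}m_i(E)+o(N).
$$
In particular, each interval of length $\eta$ in $I$ contains $O(N\eta)$ eigenvalues. So $\pi^{-1}\int_J\operatorname{Im}\operatorname{tr}G\,dE$ counts the eigenvalues in $J$ up to an error $O(N\eta\log(|J|/\eta))=o(N|J|)$. Therefore
$$
\#\{\text{eigenvalues in }J\}=\frac N\pi\int_J\sum_i\operatorname{Im}m_i(E)\,dE+o(N|J|).
$$
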